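\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nm}[1]{\left\| #1 \right\|}

\begin{document}

\title{Coarse embeddings of Hilbert space:\\ Hilbertian spreading model, no embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

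\begin{abstract}
Coarse embeddability of a locally finite metric space into a Banach
space is decided by its finite subsets. We show that for the whole
Hilbert space even a Hilbertian spreading model is not enough. We
construct a reflexive space $X$ with an unconditional basis into
which $\ell_2$ embeds neither coarsely nor uniformly, although $X$ is
close to $\ell_2$ in two respects:

(1) The basis of $X$ generates a spreading model isometric to
$\ell_2$. Consequently the integer lattice of $\ell_2$ embeds into $X$
with distortion $1+\ep$.

(2) Any $k$ successive normalized blocks are equivalent to the unit
vector basis of $\ell_2^k$, with a constant which can be made to grow
arbitrarily slowly. Consequently no spreading model of $X$ is
isomorphic to $c_0$.

This answers a question of Baudier, Lancien, and Schlumprecht (2018)
in the negative.
\end{abstract}

\section{Introduction}

\subsection{Definitions and history}

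Suppose that all finite subsets of a metric space embed into a Banach
space $X$ with the same estimates. If the metric space is locally
finite, then it embeds into $X$ as a whole \cite{Ost12}. Catrina and
Ostrovskii \cite{CO23} gave a short proof of this finite determination
theorem, based on logarithmic spiral gluing and on spreading models.

The first space on which to test what remains true without local
finiteness is $\ell_2$. By the Dvoretzky theorem its finite subsets
embed almost isometrically into every infinite-dimensional Banach
space. So one asks what else has to be known about $X$ in order to
embed all of $\ell_2$. We study the information carried by spreading
models and by block sequences. All Banach spaces below are real. For
background we refer to \cite{LT}, \cite{Ost13}, and \cite{BL25}.

\begin{definition}
For a map $f$ between metric spaces and $t>0$, put
\[\begin{aligned}
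\rho_f(t)&=\inf\{d(f(u),f(v)):\ d(u,v)\ge t\},\\
\omega_f(t)&=\sup\{d(f(u),f(v)):\ d(u,v)\le t\}.
\end{aligned}\]
The map is a {\it coarse embedding} if $\omega_f$ is finite and
$\rho_f(t)\to\infty$ as $t\to\infty$. It is a {\it uniform embedding}
if $\rho_f$ is positive and $\omega_f(t)\to0$ as $t\to0$. The {\it
distortion} of an injective map is the product of the Lipschitz
constants of the map and of its inverse.
\end{definition}

\begin{definition}[\cite{BS74}]
A bounded sequence $(x_n)$ with no convergent subsequence {\it
generates a spreading model} if the limit of
$\|\sum_{i=1}^k a_ix_{n_i}\|$, as $n_1<\dots<n_k$ tend to infinity,
exists for each $(a_i)\in c_{00}$. The spreading model is the
completion of $c_{00}$ in the norm given by this limit.
\end{definition}

The following results lead to our problem.

\begin{enumerate}[{\bf (1)}]

\item Each locally finite subset of $\ell_2$ has a bilipschitz copy in
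each infinite-dimensional Banach space \cite{Ost09}. The distortion
can be taken to be $1+\ep$ \cite{COO22}.

\item The space $\ell_2$ embeds coarsely into $\ell_p$ for every $p\ge1$
\cite{Now06}. More generally, it embeds coarsely into every
infinite-dimensional space with an unconditional basis and finite
cotype \cite{Ost09}. The proof uses the uniform homeomorphisms of
spheres from \cite{OS94}.

\item Baudier, Lancien, and Schlumprecht \cite{BLS18} proved that
$\ell_2$ does not embed coarsely into Tsirelson's space $T^*$, which
solved \cite[Problem 11.17]{Ost13}. Their obstruction is a
concentration inequality for Lipschitz maps on Hamming graphs over an
infinite alphabet. It applies to all reflexive asymptotic-$c_0$ spaces
\cite{BLMS21}.

\item This obstruction disappears as soon as a normalized weakly null
sequence in $X$ generates a spreading model not isomorphic to $c_0$.
In that case the Hamming graphs embed into $X$ coarsely, with common
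estimates \cite[Corollary 3.3]{BLS18}.

\end{enumerate}

The paper \cite{BLS18} asks whether such a spreading model already
suffices to embed $\ell_2$.

\begin{problem}[{\cite[Problem 5.2]{BLS18}}]\label{P:BLS}
Suppose that a Banach space has a spreading model which is not
equivalent to $c_0$. Must $\ell_2$ embed coarsely into this space?
\end{problem}

\begin{remark}
The hypothesis has two natural strengthenings. One can require that
some spreading model be $\ell_2$ itself, or that no spreading model be
$c_0$. We show that the answer is negative even when both are imposed.
\end{remark}

\subsection{The main result and its proof plan}

Finitely supported vectors $x_1,\dots,x_k$ are called {\it successive}
if $\max\supp x_i<\min\supp x_{i+1}$ for all $i<k$.

\begin{theorem}\label{T:main}
There is an absolute constant $K$ with the following property. Let
$1\le p<\infty$, and let $\varphi:\N\to[1,\infty)$ be non-decreasing
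and unbounded. Then there is a reflexive Banach space $X_p$ with a
$1$-unconditional basis $(e_n)$ such that:
\begin{enumerate}[{\bf (a)}]
\item If $k\le n_1<\dots<n_k$, then
$\|\sum_{i=1}^k a_ie_{n_i}\|=(\sum_{i=1}^k|a_i|^p)^{1/p}$ for all
scalars $a_i$.

\item All successive vectors $x_1,\dots,x_k$ satisfy
\[\frac1{K\varphi(k)}\Big(\sum_{i=1}^k\nm{x_i}^p\Big)^{1/p}
\le\Big\|\sum_{i=1}^kx_i\Big\|
\le\Big(\sum_{i=1}^k\nm{x_i}^p\Big)^{1/p},\]
and no spreading model of $X_p$ is isomorphic to $c_0$.

\item Every map $\phi:\ell_2\to X_p$ satisfies
\begin{equation}\label{E:main}
\rho_\phi(\lambda)\le K\omega_\phi(t)\quad\text{for all }\lambda,t>0.
\end{equation}
In particular, $\ell_2$ embeds into $X_p$ neither coarsely nor
uniformly.
\end{enumerate}
\end{theorem}

We begin with the shape of the construction. To a vector $x$ we attach
a sequence $N(x)$, its {\it profile}. The $j$th term records what can
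be gained by cutting $x$ into $r_j$ successive pieces. The norm of $x$
is the larger of its Schreier norm and the norm of its profile in
$T^*$. Norms defined implicitly through such a profile go back to
Schlumprecht \cite{Sch91}, who took its supremum. Odell and
Schlumprecht \cite{OS95} applied other norms to it. We choose $T^*$ so
that the concentration phenomenon of \cite{BLS18}, which by (a) fails
for the vectors of $X_p$, still holds for their profiles.

A map into $X_p$ is then tested on probability vectors whose mass is
distributed along a time interval. These vectors admit three kinds of
small perturbations.

\begin{enumerate}[{\bf (i)}]
\item Time can be shifted. Averaging over shifts controls the
coordinates of the profile whose indices stay bounded.
\item The distribution in time is an average over many grids of very
different meshes, so a few of the meshes can be changed. This is the
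main step in controlling the coordinates whose indices go to infinity.
\item The mass at a given time is spread over one generation of a
rapidly branching forest, which can be pruned. This controls the
Schreier norm.
\end{enumerate}

Proposition~\ref{P:compare} combines the three estimates. Its point is
that no loss accumulates along the recursive definition of the norm.

\section{Proof of Theorem~\ref{T:main}}

\subsection{Choice of the norm}

We identify a set $E\subset\N$ with the coordinate projection onto
$E$. The projections onto $(m,\infty)$ and $[1,m]$ are denoted by
$P_{>m}$ and $P_{\le m}$. We write $E<E'$ if $\max E<\min E'$.
Inequalities between sequences, as well as their absolute values,
positive parts, and powers, are understood coordinatewise.

\subsubsection{Tsirelson's space}

The space $T$ of \cite{FJ74} is the completion of $c_{00}$ in the norm
satisfying
\[\nm{\gamma}_T=\max\Big\{\nm{\gamma}_\infty,\
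\frac12\max\sum_{i=1}^k\nm{E_i\gamma}_T\Big\}.\]
The inner maximum is over all {\it admissible} families, that is,
families $E_1<\dots<E_k$ with $k\le\min E_1$. The dual $T^*$ is the
space of Tsirelson \cite{Tsi74}, and we denote its norm by
$\nm{\cdot}_*$. It is reflexive, and the unit vectors form a
normalized $1$-unconditional basis of it. We need two more known
facts.

\begin{enumerate}[{\bf (T1)}]
\item If $u_1,\dots,u_k$ are successive and supported in $[k,\infty)$,
then $\|\sum u_i\|_*\le2\max\nm{u_i}_*$. This follows from the
definition by duality; see \cite[Section 2.4]{BLS18}.

\item The left shift $(u_j)_j\mapsto(u_{j+1})_j$ is bounded on $T^*$.
Indeed, the unit vector basis $(t_j)$ of $T$ is equivalent to
$(t_{j+1})$; see \cite{CJT84}. We denote the norm of the left shift by
$\sigma$, so $\sigma\ge1$.
\end{enumerate}

\begin{proposition}\label{P:tail}
Let $w\in T^*$ be supported in $[1,J]$, and let $u,u'\in T^*$ be
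supported in $(J,\infty)$. Then
\[\nm{w+u}_*\le\nm{w+u'}_*+\big(\nm{u}_*-\tfrac12\nm{u'}_*\big)_+.\]
\end{proposition}

\begin{proof}
We first prove a statement about $T$. Let $\gamma_0$ be supported in
$[1,J]$, and let $\gamma,\gamma'\in c_{00}$ be supported in
$(J,\infty)$, with $\nm{\gamma'}_T\le\frac12\nm{\gamma}_T$. We claim
that
\begin{equation}\label{E:T}
\nm{\gamma_0+\gamma'}_T\le\nm{\gamma_0+\gamma}_T.
\end{equation}
We use induction on the size of the support of $v=\gamma_0+\gamma'$.
The claim is clear if $\nm{v}_T=\nm{v}_\infty$. Otherwise
$\nm{v}_T=\frac12\sum_{i=1}^k\nm{E_iv}_T$ for an admissible family of
$k\ge2$ nonempty subsets of $\supp v$.

Suppose that $E_{k-1}\subset[1,J]$. The induction hypothesis gives
$\nm{E_kv}_T\le\nm{E_k\gamma_0+\gamma}_T$. Replacing $E_k$ by
$(E_k\cap[1,J])\cup\supp\gamma$, we obtain \eqref{E:T}.

Suppose that $E_{k-1}\not\subset[1,J]$. Then $E_k\gamma_0=0$, so
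\[\nm{v}_T\le\frac12\sum_{i<k}\nm{E_i\gamma_0}_T+\nm{\gamma'}_T
\le\frac12\Big(\sum_{i<k}\nm{E_i\gamma_0}_T+\nm{\gamma}_T\Big).\]
The nonempty sets $E_i\cap[1,J]$, followed by $\supp\gamma$, form an
admissible family. Thus \eqref{E:T} holds in this case too.

To prove the proposition we may assume that $u,u'\in c_{00}$.
Replacing $u$ by a smaller multiple and using the triangle inequality,
we may also assume that $\nm{u}_*\le\frac12\nm{u'}_*$. Let
$\gamma_0+\gamma$, split as above, be a finitely supported vector in
the unit ball of $T$ which norms $w+u$. Choose $\gamma'\in c_{00}$
supported in $(J,\infty)$ with $\nm{\gamma'}_T=\frac12\nm{\gamma}_T$
and $\langle\gamma',u'\rangle=\nm{\gamma'}_T\nm{u'}_*$. Then
$\langle\gamma',u'\rangle\ge\langle\gamma,u\rangle$, and \eqref{E:T}
yields
$\nm{w+u'}_*\ge\langle\gamma_0+\gamma',w+u'\rangle\ge\nm{w+u}_*$.
\end{proof}

\subsubsection{The spaces $X_p$}

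Choose integers $r_j$ and weights $\theta_j$, $j\ge1$, so that
\[r_1\ge4,\quad r_{j+1}\ge r_j^2,\quad\varphi(r_j)\ge2^j,\qquad
\theta_j=2^{-j}\theta,\quad\text{where }\theta=\frac1{8\sigma}.\]
In particular $r_j\ge2^{2^j}$. A finite set $S\subset\N$ is a {\it
Schreier set} if $|S|\le\min S$. Let $\nm{x}_\ms$ be the supremum of
$\nm{Sx}_{\ell_1}$ over all Schreier sets $S$. We define a norm on
$c_{00}$ by the equations
\begin{equation}\label{E:norm}
\nm{x}=\max\{\nm{x}_\ms,\ \nm{N(x)}_*\},\qquad
N_j(x)=\theta_j\sup\sum_{i=1}^{r}\nm{E_ix}.
\end{equation}
Here $N(x)=(N_j(x))_{j\ge1}$, and the supremum is over all intervals
$E_1<\dots<E_r$ with $r\le r_j$.

To obtain such a norm, start with $\nm{\cdot}_\ms$ and substitute
repeatedly into the right-hand side of \eqref{E:norm}. This produces a
non-decreasing sequence of $1$-unconditional norms. They are dominated
by the $\ell_1$-norm because $\sum\theta_j\le1$. Their limit satisfies
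\eqref{E:norm}, since at every step the $j$th term of the profile is
at most $\theta_j\nm{x}_{\ell_1}$.

Let $X_1$ be the completion. For the rest of Section 2, a norm without
a subscript is the norm of $X_1$. The map $N$ is subadditive and
positively homogeneous, and $|x|\le|x'|$ implies $N(x)\le N(x')$.
Hence $\nm{N(x)-N(x')}_*\le\nm{x-x'}$, and \eqref{E:norm} holds on all
of $X_1$. Since $r_j^2\le r_{j+1}$, we also have
\begin{equation}\label{E:merge}
\sum_{i=1}^rN_j(E_ix)\le2N_{j+1}(x)
\quad\text{for intervals }E_1<\dots<E_r,\ r\le r_j.
\end{equation}

Let $X_p$ be the $p$-convexification of $X_1$, with the norm
$\nm{x}_{X_p}=\nm{\,|x|^p}^{1/p}$. By H\"older's inequality in
lattices, the map $x\mapsto|x|^p$ from $X_p$ to $X_1$ is Lipschitz on
bounded sets; see \cite[Vol.~II, Section 1.d]{LT}.

Statement (a) follows from $\nm{x}_\ms\le\nm{x}\le\nm{x}_{\ell_1}$.
For successive vectors $x_1,\dots,x_k$ with $k\le r_j$, the definition
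gives
\begin{equation}\label{E:blocks}
\theta_j\sum_{i=1}^k\nm{x_i}_{X_p}^p\le
\Big\|\sum_{i=1}^kx_i\Big\|_{X_p}^p\le\sum_{i=1}^k\nm{x_i}_{X_p}^p.
\end{equation}
For the least such $j$ we have $2^{j-1}\le\varphi(k)$. This proves the
inequalities in (b) for any $K\ge16\sigma$. Since
$\theta_jr_j\to\infty$, the estimate \eqref{E:blocks} also shows that
the basis of $X_p$ is boundedly complete. So in $X_p$, as in $T^*$,
closed balls are closed under coordinatewise limits.

\subsection{A comparison principle}

In this subsection $m\to\infty$ and $Q=2^m$. For each large $m$ we are
given the following data:
\begin{itemize}
\item finite intervals $C_0<\dots<C_{Q-1}$, called {\it cells};
\item a vector $y\in X_1$ supported on the union of the cells;
\item a random vector $z\in X_1$ taking finitely many values.
\end{itemize}
For $I\subset\Z$, let $C_I$ be the union of the cells $C_q$ with
$q\in I\cap[0,Q)$. From now on $I$ denotes a set of consecutive
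integers in $[0,Q)$. The terms $o(1)$ tend to $0$ as $m\to\infty$,
uniformly in $I$ and in the intervals $E$ below. They may depend on
the fixed integers $k$ and $J$.

\begin{proposition}\label{P:compare}
Let $a\in T^*$ be nonnegative and let $\eta_J\downarrow0$, both
independent of $m$. Suppose that, for all fixed $k$ and $J$,
\begin{align}
\nm{C_Iy}&\le2^ka_k\Big(\frac{|I|}Q+\frac1{r_k}\Big)+o(1),
\label{E:H1}\\
\nm{C_Iy}_\ms&\le\E\nm{C_Iz}+o(1),\label{E:H2}\\
\nm{P_{>J}N(C_Iy)}_*&\le\tfrac12\nm{P_{>J}\E N(C_Iz)}_*+\eta_J+o(1).
\label{E:H3}
\end{align}
Then $\nm{y}\le\E\nm{z}+o(1)$.
\end{proposition}

\begin{proof}
Since $2^ka_k/r_k\to0$, condition \eqref{E:H1} alone implies
\begin{equation}\label{E:cells}
\max_q\nm{C_qy}=o(1).
\end{equation}
An interval $E\subset\N$ meets at most two cells which it does not
contain. Hence \eqref{E:H2} and \eqref{E:H3} remain true with an
arbitrary interval $E$ in place of $C_I$.

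Let $\ell(E)$ be the number of cells meeting $E$, divided by $Q$, and
put
\[D(E)=\big(\nm{Ey}-\E\nm{Ez}\big)_+.\]
Call a nonnegative vector $c\in T^*$ a {\it bound} if, for each fixed
$k$,
\[D(E)\le2^kc_k\big(\ell(E)+1/r_k\big)+o(1).\]
By \eqref{E:H1}, the vector $a$ is a bound. We shall show that for
every bound $c$ there is a bound $c'$ with
$\nm{c'}_*\le\frac12\nm{c}_*$. This suffices, because every bound $c$
satisfies $\limsup_mD(\N)\le4\nm{c}_*$.

Fix $k$ and $J$. Put $v=N(Ey)$ and $w=\E N(Ez)$, so that
$\nm{w}_*\le\E\nm{Ez}$. By Proposition~\ref{P:tail} and \eqref{E:H3},
\[\begin{aligned}
\nm{v}_*&\le\nm{P_{\le J}v+P_{>J}w}_*+\eta_J+o(1)\\
&\le\nm{w}_*+\nm{P_{\le J}(v-w)_+}_*+\eta_J+o(1).
\end{aligned}\]
Together with \eqref{E:norm} and \eqref{E:H2}, this gives
\begin{equation}\label{E:D}
D(E)\le\nm{P_{\le J}(v-w)_+}_*+\eta_J+o(1).
\end{equation}

Let $j\le J$. Choose intervals $E_1<\dots<E_r$ in $E$, with $r\le r_j$,
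such that $v_j=\theta_j\sum\nm{E_iy}$. Then
$v_j-w_j\le\theta_j\sum D(E_i)$, and
$\sum\ell(E_i)\le\ell(E)+r_j/Q$. We apply the bound $c$ with the index
$k'=\max\{j,k\}+1$. Since $r_{k'}\ge r_jr_k$, we get
\[v_j-w_j\le\theta_j2^{k'}c_{k'}\big(\ell(E)+1/r_k\big)+o(1).\]
The coefficients $\theta_j2^{k'}c_{k'}$ with $j\le k$ have sum at most
$2^{k+1}\theta c_{k+1}$. Those with $j>k$ equal $2\theta c_{j+1}$, so
they form a vector of norm at most $2\theta\sigma\nm{c}_*$.
Substitute this into \eqref{E:D}. As $J$ is arbitrary, the sequence
\[c'_k=2\theta c_{k+1}+2^{1-k}\theta\sigma\nm{c}_*\]
is a bound. Finally,
$\nm{c'}_*\le4\theta\sigma\nm{c}_*=\frac12\nm{c}_*$.
\end{proof}

\subsection{Iterated limits}

We identify finite subsets of $\N$ with increasing sequences. A family
$\mf$ of nonempty finite sets is a {\it front} if every infinite
increasing sequence has exactly one initial segment in $\mf$. The
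initial segments of members of $\mf$ form a tree without infinite
branches. If $\tau$ is a proper initial segment of a member of $\mf$,
then $\tau\cup\{n\}$ belongs to this tree for every $n$ larger than
the elements of $\tau$.

Fix a free ultrafilter $\mathcal U$ on $\N$. Let $g$ be a bounded map
from $\mf$ to $X_p$, to $T^*$, or to $\mathbb R$. We regard
$\mathbb R$ as the first coordinate axis of $T^*$. By well-founded
recursion we extend $g$ to the tree, using coordinatewise limits:
\[g(\tau)=\lim_{n,\mathcal U}g(\tau\cup\{n\}).\]
The extension has the same bound as $g$. For $n\in\xi\in\mf$ put
\[\Delta_ng(\xi)=g(\xi\cap[1,n])-g(\xi\cap[1,n)).\]
Thus $g(\xi)=g(\emptyset)+\sum_{n\in\xi}\Delta_ng(\xi)$.

The next statement is a gliding hump argument of a known type; compare
\cite{Kal07}, \cite{AKT13}, and \cite{BLS18}. We prove it in the form
we need.

\begin{proposition}\label{P:hump}
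Suppose that we are given finitely many such maps $g$, a number
$\delta>0$, and $\kappa\in\N$. Then there are integers
\[\kappa\le\beta_0<n_1<\beta_1<n_2<\cdots,\qquad
n_i\ge4^{\beta_{i-1}},\quad\beta_i\ge4^{n_i},\]
with the following property. Put $M=\{n_1,n_2,\dots\}$ and
$B_{n_i}=(\beta_{i-1},\beta_i]$, and for $W\subset M$ put
$B_W=\bigcup_{n\in W}B_n$. Then
\begin{equation}\label{E:hump}
\Big\|B_Wg(\xi)-\sum_{n\in W\cap\xi}\Delta_ng(\xi)\Big\|\le\delta
\end{equation}
for each of the given maps, each $\xi\in\mf$ contained in $M$, and
each $W\subset M$. The norm here is that of the range of $g$.
\end{proposition}

\begin{proof}
Choose $\beta_0\ge\kappa$ so that $P_{>\beta_0}g(\emptyset)$ has norm
at most $\delta/2$ for each $g$. At step $i$, consider the finitely
many vectors $g(\tau\cup\{n_i\})-g(\tau)$, where
$\tau\subset\{n_1,\dots,n_{i-1}\}$ is a proper initial segment of a
member of $\mf$. By the definition of $g(\tau)$, we can choose
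$n_i\ge4^{\beta_{i-1}}$ so that their restrictions to
$[1,\beta_{i-1}]$ have norms at most $2^{-i-2}\delta$. Then choose
$\beta_i\ge4^{n_i}$ so that the same is true of their restrictions to
$(\beta_i,\infty)$.

The vector in \eqref{E:hump} equals
\[B_Wg(\emptyset)+\sum_{n\in\xi\setminus W}B_W\Delta_ng(\xi)
-\sum_{n\in\xi\cap W}(\N\setminus B_W)\Delta_ng(\xi).\]
By unconditionality its norm is at most
$\delta/2+\sum_i2^{-i-1}\delta=\delta$.
\end{proof}

Three cases of \eqref{E:hump} will be used repeatedly. If
$W\cap\xi=\emptyset$, then $B_Wg(\xi)$ has norm at most $\delta$. If
$W\supset\xi$, then $g(\xi)$ is within $\delta$ of
$g(\emptyset)+B_Wg(\xi)$. In particular, $P_{\le\kappa}g(\xi)$ is
within $\delta$ of $P_{\le\kappa}g(\emptyset)$; for real-valued $g$
this says that $|g(\xi)-g(\emptyset)|\le\delta$.

\subsection{The test vectors}

Let $\mcp$ be the set of finitely supported probability vectors on
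$\N$, with the $\ell_1$-distance. Fix a power of two $R$, and put
$L=5^RR$.

\begin{definition}
A {\it code} is a finite set $\xi\subset\N$ which is the union of sets
\[V_0<\Pi<V_1<V_2<\dots<V_{\max\Pi}\]
such that
\[V_0=\{k_1<\dots<k_L\},\qquad|\Pi|=2^{k_L},\qquad
|V_{d+1}|=\sum_{v\in V_d}v\quad(0\le d<\max\Pi).\]
\end{definition}

The size of each group, and the number of groups, are determined by
earlier elements. So the codes form a front. We enumerate $\Pi$
increasingly as $\pi(t)$, where $t\in2^{-k_L}\Z\cap[0,1)$.

We regard $V_d$ as the $d$th generation of a forest in which a vertex
$v$, unless it is in the last generation, has exactly $v$ children.
Children are assigned in increasing order: the smallest $v\in V_d$
gets the first $v$ elements of $V_{d+1}$, and so on. Each root has
mass $1/L$, and the mass $w(v)$ of a vertex is divided equally among
its children. Put
\begin{equation}\label{E:x}
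h_d=\sum_{v\in V_d}w(v)e_v\in\mcp,\qquad
x(\xi)=\frac1L\sum_{l=1}^L\ 2^{-k_l}
\sum_{t\in2^{-k_l}\Z\cap[0,1)}h_{\pi(t)}\in\mcp.
\end{equation}

Now let $f:\mcp\to X_p$ be a bounded map. Define
\[F(\xi)=f(x(\xi)),\qquad
Y(\xi)=\sum_{d\ge\pi(0)}\ \sum_{v\in V_d}\Delta_vF(\xi).\]
In other words, $Y(\xi)=F(\xi)-F(\tau)$, where $\tau$ is the part of
$\xi$ preceding $V_{\pi(0)}$. Let $\alpha$ be the value at $\emptyset$
of the real-valued map $\xi\mapsto\nm{Y(\xi)}_{X_p}$.

\begin{proposition}\label{P:key}
Put $\omega=\omega_f(6/R)$. Then $\alpha\le2^{10}\sigma\omega$.
\end{proposition}

The proof occupies the rest of this subsection. Put
\[\Phi(\xi)=N(|F(\xi)|^p),\qquad b=\Phi(\emptyset)\in T^*.\]
For every $m$ with $Q=2^m\ge R$ we construct data to which
Proposition~\ref{P:compare} applies. It is essential that $b$ does not
depend on $m$.

\subsubsection{Shifted codes}

For a code $\xi$ with $k_1\ge m$ and for $0\le q<Q$, put
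\[Y_q(\xi)=\sum_{\pi(q/Q)\le d<\pi((q+1)/Q)}\ \sum_{v\in V_d}
\Delta_vF(\xi),\qquad\Phi_q(\xi)=N(|Y_q(\xi)|^p),\]
where $\pi(1)$ is read as $\max\Pi+1$. Then $\sum_qY_q(\xi)=Y(\xi)$.
For codes with $k_1<m$, let $Y_q$ and $\Phi_q$ be zero.

Let $\kappa\ge\max\{L,3RQ^2\}$ and $0<\delta<1$. Apply
Proposition~\ref{P:hump} to the maps $F$, $\nm{Y}_{X_p}$, $\Phi$, all
$\Phi_q$, and all $\|\sum_{q\in I}Y_q\|_{X_p}$. We write $\approx$ for
equality up to an error of norm at most $c\delta$, where $c$ depends
only on $m$, $p$, and $\sup\nm{f}_{X_p}$. We take $\delta$ so small,
depending on $m$, that all these errors are $o(1)$.

Using only the elements $n_2,n_4,n_6,\dots$ of $M$, choose a {\it long
code} $\Xi$. By this we mean a set built like a code, except that
$\pi(t)$ is defined for all $t\in2^{-k_L}\Z\cap[-1,2]$. Its last
generation is $V_{\pi(2)}$.

Put $H=Q/R$. For an integer $s$ with $-H<s\le H$, let $\xi^s\subset\Xi$
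be the code consisting of $V_0$, the numbers $\pi(t)$ with
$s/Q\le t<1+s/Q$, and as many generations of $\Xi$ as are required.
Since $k_1\ge m$, the number $s/Q$ belongs to each of the grids in
\eqref{E:x}. Therefore
\begin{equation}\label{E:shift}
\nm{x(\xi^s)-x(\xi^0)}_{\ell_1}\le2|s|/Q\le2/R.
\end{equation}

For $0\le q<Q$, let the cell $C_q$ be the smallest interval containing
all $B_v$ with $v\in V_d$ and $\pi(q/Q)\le d<\pi((q+1)/Q)$. Here $\pi$
and $V_d$ refer to $\Xi$. Each cell has the form $B_W$, so
\eqref{E:hump} gives
\[C_qF(\xi^s)\approx Y_{q-s}(\xi^s)\qquad\text{if }q,\,q-s\in[0,Q).\]
Put $u^s=|F(\xi^s)|^p\in X_1$. It follows that
\begin{align}
N(C_qu^s)&\approx\Phi_{q-s}(\xi^s)&&\text{if }q,\,q-s\in[0,Q),
\label{E:Phi}\\
\nm{C_Iu^s}&\approx\nm{C_{I-s}u^0}&&\text{if }I,\,I-s\subset[0,Q),
\label{E:inv}\\
\nm{C_\Z u^0}&\approx\alpha^p.\label{E:alpha}
\end{align}
In \eqref{E:inv} and \eqref{E:alpha} we used that the chosen
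real-valued maps are almost constant on codes contained in $M$.

Divide $\{0,\dots,Q-1\}$ into $R$ groups $\Gamma_1,\dots,\Gamma_R$ of
$H$ consecutive integers. Let $\E$ denote the average over
$s\in\{-H+1,\dots,H\}$. Put $\chi(q,s)=2$ if $q$ and $q-s$ belong to
the same group, and $\chi(q,s)=0$ otherwise. Then, for any function
$\psi$,
\begin{equation}\label{E:chi}
\E\,\chi(q,s)\psi(q-s)=\frac1H\sum_{q'\in\Gamma_i}\psi(q')
\qquad(q\in\Gamma_i).
\end{equation}
Define
\[y=\sum_{q=0}^{Q-1}\E\,\chi(q,s)C_qu^s,\qquad
G_I=\sum_{q\in I}\E\,\chi(q,s)N(C_qu^s).\]
Note that $0\le y\le2\E u^s$ and $N(C_Iy)\le G_I$.

\subsubsection{Estimating $y$ on short intervals}

We verify \eqref{E:H1}. By \eqref{E:inv},
\[\nm{C_Iy}\le\frac1H\sum_{s\in\Z}\nm{C_{I-s}u^0}+o(1).\]
Fix $k$, and enlarge $I$ to a set $I'$ of $|I|+\lceil2Q/r_k\rceil$
consecutive integers. When $s$ runs through one residue class modulo
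$|I'|$, the sets $I'-s$ are disjoint. At most $Q/|I'|+2\le r_k$ of
them meet $[0,Q)$. Hence \eqref{E:norm} gives
\[\sum_{s\in\Z}\nm{C_{I'-s}u^0}\le|I'|\,\theta_k^{-1}N_k(u^0).\]
Since $N(u^0)=\Phi(\xi^0)$, we have $N_k(u^0)=b_k+o(1)$. Thus
\[\nm{C_Iy}\le R\,\theta_k^{-1}b_k
\Big(\frac{|I|}Q+\frac2{r_k}\Big)+o(1).\]
This implies \eqref{E:H1} with $a=2Rb/\theta$. In particular,
\eqref{E:cells} holds.

\subsubsection{Selection of the elements to be changed}

We now find a small set $A\subset\Xi$ which accounts both for the tails
of all $G_I$ and for the Schreier norms of all $C_Iy$.

First we show that
\begin{equation}\label{E:limitmerge}
\sum_q\big(\Phi_q(\emptyset)\big)_j\le2b_{j+1}\qquad(j>m).
\end{equation}
Indeed, $Q\le r_j$, so $\sum_qN_j(C_qu^0)\le2N_{j+1}(u^0)$ by
\eqref{E:merge}. If $\kappa>j$, this and \eqref{E:Phi} give
\eqref{E:limitmerge} up to an error $c\delta$. Neither side of
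\eqref{E:limitmerge} depends on $\kappa$ or $\delta$, and the
construction is available for all large $\kappa$ and small $\delta$.
So \eqref{E:limitmerge} holds exactly.

By \eqref{E:Phi} and \eqref{E:hump} with $W=\Xi$,
\[G_I\approx B_\Xi G_I+\sum_{q\in I}\E\,\chi(q,s)\Phi_{q-s}(\emptyset).\]
By \eqref{E:chi}, the last sum lies between $0$ and
$\sum_q\Phi_q(\emptyset)$. By \eqref{E:limitmerge}, its restriction to
$(m,\infty)$ has norm at most $2\sigma\nm{P_{>m}b}_*=o(1)$.

Next we apply (T1) to $B_\Xi G_I$. We have $|V_0|\le\kappa$,
$|\Pi|\le4^{k_L}$, and $|V_{d+1}|\le(\max V_d)^2$. By the growth
conditions in Proposition~\ref{P:hump}, each of these groups $W$
satisfies $|W|\le\min B_W$. Also, the number $\pi(2)$ of generations
after $V_0$ is at most $\min B_{V_1}$. So we may use (T1) once for
$V_0$, once for $\Pi$, and twice for the remaining generations. This
yields
\begin{equation}\label{E:eight}
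\nm{P_{>m}G_I}_*\le8\max_{n\in\Xi}\nm{B_nG_I}_*+o(1).
\end{equation}

\medskip\noindent{\it Roots.}
The number of sets $I$ is much larger than $L$, so we cannot afford a
separate root for each $I$. However, for $n\in V_0$ the vector
$\Delta_n\Phi_q(\xi^s)$ does not depend on $s$, because all the codes
$\xi^s$ begin with $V_0$. By \eqref{E:hump}, \eqref{E:Phi}, and
\eqref{E:chi},
\[B_nG_I\approx\sum_{i=1}^R|I\cap\Gamma_i|\,g_{n,i},\qquad
\text{where }g_{n,i}=\frac1H\sum_{q\in\Gamma_i}\Delta_n\Phi_q(\xi^0).\]
Consider the seminorms $\psi_n(\lambda)=\|\sum_i\lambda_ig_{n,i}\|_*$
on $\mathbb R^R$, and let $\psi=\max_{n\in V_0}\psi_n$. Modulo the
kernel of $\psi$, the unit sphere of $\psi$ has a $\frac12$-net with
at most $5^R$ points. For each point of the net choose a root at which
the maximum is attained. We obtain $A_0\subset V_0$ with
$|A_0|\le5^R$ and $\psi\le2\max_{n\in A_0}\psi_n$.

\medskip\noindent{\it Other elements.}
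For each $I$, choose $n\in\Xi\setminus V_0$ maximizing
$\nm{B_nG_I}_*$. Let $A_1$ be the set of chosen elements, so
$|A_1|\le Q^2$. A vertex which is not a root has mass at most
$1/k_1\le1/\kappa$.

\medskip\noindent{\it Schreier sets.}
For each nonempty $I$, choose a nonempty Schreier set $S_I\subset C_I$
with $\nm{C_Iy}_\ms=\nm{S_Iy}_{\ell_1}=\nm{S_Iy}$. Suppose that
$\min S_I\in C_q$. Put $S'_I=S_I\setminus(C_q\cup C_{q+1})$, where
$C_Q=\emptyset$, and put $\beta=\max C_q$.

There are at most $|S_I|\le\beta$ elements $v\in\Xi$ for which $B_v$
meets $S'_I$. Each is a vertex in a generation $d\ge\pi((q+2)/Q)$. Its
parent therefore comes after all vertices used to define $C_q$, and so
is at least $4^\beta$. Consequently these vertices have total mass at
most $\beta4^{-\beta}\le1/\kappa$. Let $A_2$ be the set of all such
vertices, for all $I$.

\medskip
Put $A=A_0\cup A_1\cup A_2$. By \eqref{E:eight} and the choice of
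$A_0$ and $A_1$,
\begin{equation}\label{E:A1}
\nm{P_{>m}G_I}_*\le16\nm{B_AG_I}_*+o(1).
\end{equation}
Moreover, $S'_I\subset B_A\cup B_{M\setminus\Xi}$, and
$B_{M\setminus\Xi}\,y\approx0$ by \eqref{E:hump}. Using
\eqref{E:cells} for the two removed cells, we get
\begin{equation}\label{E:A2}
\nm{C_Iy}_\ms\le\nm{B_AC_Iy}+o(1).
\end{equation}

\subsubsection{Pruning the forest}

Replace each $n\in A$ by its predecessor $n^-$ in $M$. Since $\Xi$
uses only every second element of $M$, we have $n^-\notin\Xi$, and the
order is preserved. Then delete the elements which have become
superfluous:
\begin{itemize}
\item If a vertex $v$ was replaced, keep only its first $v^-$
children. Delete the others together with their descendants.
\item If $k_L$ was replaced, keep the values of $\pi$ only on the
coarser grid.
\item Delete the generations beyond the new value of $\pi(2)$.
\end{itemize}
The result is a long code contained in $M\setminus A$. Let
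$\tilde\xi^s$ be its shifted codes, and let $\tilde h_d$ be the
probability vectors of its generations. We claim that
\begin{equation}\label{E:close}
\|x(\xi^s)-x(\tilde\xi^s)\|_{\ell_1}\le6/R.
\end{equation}

A vertex which is not in $A$ and has no ancestor in $A$ survives with
the same mass. The vertices in $A$ have total mass at most
$1/R+2Q^2/\kappa$. Hence
\[\|h_d-\tilde h_d\|_{\ell_1}\le2(1/R+2Q^2/\kappa)\]
for each remaining generation. Next, in the formula \eqref{E:x} for
$x(\xi^s)$, the terms with $k_l\in A$ or $\pi(t)\in A$ have total
weight at most $1/R+Q^22^{-k_1}\le1/R+Q^2/\kappa$. Every other term
occurs in the formula for $x(\tilde\xi^s)$ with the same weight and
the same generation number. So the distance in \eqref{E:close} is at
most $2(2/R+3Q^2/\kappa)\le6/R$.

Put
\[\tilde u^s=|F(\tilde\xi^s)|^p,\qquad
z^s=|F(\xi^s)-F(\tilde\xi^s)|^p,\qquad z=2^{p+7}\sigma z^s.\]
Thus $z$ is a random vector depending on $s$. We have
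$u^s\le2^p(z^s+\tilde u^s)$, and $\nm{z^s}\le\omega^p$ by
\eqref{E:close}. Since $\tilde\xi^s$ misses $A$, the estimate
\eqref{E:hump} for $F$ and $\Phi$ gives
\begin{equation}\label{E:vanish}
B_A\tilde u^s\approx0,\qquad B_AN(\tilde u^s)\approx0.
\end{equation}

By \eqref{E:A2} and \eqref{E:vanish},
\[\nm{C_Iy}_\ms\le2\E\nm{B_AC_Iu^s}+o(1)
\le2^{p+1}\E\nm{C_Iz^s}+o(1).\]
This proves \eqref{E:H2}.

To prove \eqref{E:H3}, observe that
\[G_I\le2^{p+1}\Big(\E\sum_{q\in I}N(C_qz^s)+Q\,\E N(\tilde u^s)\Big).\]
Restrict this inequality to $B_A\subset(m,\infty)$. Apply
\eqref{E:merge} and (T2) to the first term, and \eqref{E:vanish} to
the second. We get
\[\nm{B_AG_I}_*\le2^{p+2}\sigma\nm{P_{>m}\E N(C_Iz^s)}_*+o(1).\]
Since $N(C_Iy)\le G_I$, the estimate \eqref{E:A1} now yields
\[\nm{P_{>m}N(C_Iy)}_*\le\tfrac12\nm{P_{>m}\E N(C_Iz)}_*+o(1).\]
For the coordinates in $(J,m]$ we use $N(C_Iy)\le2\E\Phi(\xi^s)$ and
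$P_{\le m}\Phi(\xi^s)\approx P_{\le m}b$. Altogether, \eqref{E:H3}
holds with $\eta_J=2\nm{P_{>J}b}_*$.

Proposition~\ref{P:compare} therefore gives
\[\nm{y}\le2^{p+7}\sigma\omega^p+o(1).\]
Finally, $u^0\le2^p(u^s+|F(\xi^0)-F(\xi^s)|^p)$. Restrict this to
$C_q$, multiply by $\chi(q,s)$, average over $s$, and sum over $q$.
The result is
\[C_\Z u^0\le2^p\big(y+2\E|F(\xi^0)-F(\xi^s)|^p\big).\]
Using \eqref{E:alpha} and \eqref{E:shift}, and letting $m\to\infty$,
we conclude that
\[\alpha^p\le2^p(2^{p+7}\sigma+2)\omega^p\le2^{2p+8}\sigma\omega^p.\]
This proves Proposition~\ref{P:key}. \qed

\subsection{End of the proof of Theorem~\ref{T:main}}

Put $K=2^{11}\sigma$. Let $f:\mcp\to X_p$ be bounded and let $\ep>0$.
Take $R$ with $6/R\le\ep$. Given $\delta>0$, Proposition~\ref{P:hump}
provides an infinite set $M$ such that
$\nm{Y(\xi)}_{X_p}\le\alpha+\delta$ for all codes $\xi\subset M$.
Choose two codes $\xi,\xi'\subset M$ which coincide before generation
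$\pi(0)$ and are disjoint from that generation on. Then $x(\xi)$ and
$x(\xi')$ have disjoint supports, and
$F(\xi)-F(\xi')=Y(\xi)-Y(\xi')$. By Proposition~\ref{P:key},
\begin{equation}\label{E:P}
\inf\big\{\nm{f(x)-f(x')}_{X_p}:\ x,x'\in\mcp,\
\supp x\cap\supp x'=\emptyset\big\}\le K\omega_f(\ep).
\end{equation}

Now let $\phi:\ell_2\to X_p$ and $\lambda,t>0$. We may assume that
$\omega_\phi(t)<\infty$, so that $\phi$ is bounded on bounded sets.
Put $f(x)=\phi(\lambda\sqrt x)$. For $x,x'\in\mcp$ we have
$\|\sqrt x-\sqrt{x'}\|_{\ell_2}^2\le\nm{x-x'}_{\ell_1}$, and the
left-hand side equals $2$ when the supports are disjoint. Thus
\eqref{E:P} with $\ep=t^2/\lambda^2$ gives \eqref{E:main}. Letting
$\lambda\to\infty$ excludes coarse embeddings, and letting $t\to0$
excludes uniform embeddings. This proves (c).

By \eqref{E:P}, the space $X_p$ has no subspace isomorphic to
$\ell_1$. Its basis is unconditional and boundedly complete, so $X_p$
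is reflexive by the theorem of James \cite[Vol.~I, Section 1.c]{LT}.

It remains to prove the last assertion of (b). Let $(x_n)$ generate a
spreading model of $X_p$. By reflexivity we may assume that $(x_n)$
converges weakly. A subsequence of $(x_{2n}-x_{2n-1})$ is then a small
perturbation of a block sequence. So the spreading model has an
infinite-dimensional subspace with a basis satisfying
\eqref{E:blocks}. This subspace does not contain $c_0$, whereas every
closed infinite-dimensional subspace of $c_0$ does. The proof of
Theorem~\ref{T:main} is complete.

\section{Some consequences of Theorem~\ref{T:main}}

We first identify large subsets of $\ell_p$ which do embed into $X_p$.

\begin{definition}
A set $\mm\subset\ell_p$ is {\it locally sparse} if the numbers
$|\supp x|$ are bounded on each bounded subset of $\mm$.
\end{definition}

The integer lattice of $\ell_p$, that is, the set of vectors with
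integer coordinates, is locally sparse and is not locally finite.
Every locally finite subset of $\ell_2$ is locally sparse in a
suitable orthonormal basis: apply the Gram--Schmidt process to its
points in the order of their norms. The logarithmic spiral gluing of
\cite{OO19} and \cite{CO23} extends to this wider class.

\begin{corollary}\label{C:sparse}
For every $\ep>0$, each locally sparse subset $\mm$ of $\ell_p$ embeds
into $X_p$ with distortion at most $1+\ep$. Consequently $\ell_2$
embeds neither coarsely nor uniformly into any such set. In
particular, $\ell_2$ does not embed coarsely into its own integer
lattice.
\end{corollary}

\begin{proof}
Fix $0<\delta<1/8$. For $i\ge0$ and $t\ge0$ put
\[\lambda_i(t)=(1-|\delta\ln^+t-i|)_+,\qquad
\mu(t)=\lambda(t)/\nm{\lambda(t)}_{\ell_p}.\]
At most two of the $\lambda_i(t)$ are nonzero, and their sum is $1$.
Hence $\nm{\lambda(t)}_{\ell_p}\ge\frac12$ and
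\[\nm{\mu(t)-\mu(t')}_{\ell_p}
\le4\nm{\lambda(t)-\lambda(t')}_{\ell_p}
\le8\delta\,|\ln^+t-\ln^+t'|.\]
Let $(k_i)$ be a non-decreasing sequence such that $|\supp x|\le k_i$
whenever $x\in\mm$ and $\nm{x}_{\ell_p}\le e^{(i+1)/\delta}$. Choose an
injection $(i,n)\mapsto\iota(i,n)\in\N$ with $\iota(i,n)\ge4k_i$.
Define linear maps by $T_ie_n=e_{\iota(i,n)}$, and put
$\Psi(x)=\sum_i\mu_i(\nm{x}_{\ell_p})T_ix$.

Let $x,y\in\mm$ have norms $t\ge t'$. Then
\[\Psi(x)-\Psi(y)=\sum_i\mu_i(t)T_i(x-y)
+\sum_i(\mu_i(t)-\mu_i(t'))T_iy.\]
The first sum is supported on a Schreier set, so its norm is
$\nm{x-y}_{\ell_p}$ by Theorem~\ref{T:main}(a). The norm of the second
sum is at most its $\ell_p$-norm, which is at most
\[8\delta t'(\ln^+t-\ln^+t')\le8\delta(t-t')
\le8\delta\nm{x-y}_{\ell_p}.\]
So $\Psi$ has distortion at most $(1+8\delta)/(1-8\delta)$. The
remaining assertions follow from Theorem~\ref{T:main}(c).
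\end{proof}

The next corollary shows that Hamming graphs are not the only
obstruction to a coarse embedding of $\ell_2$.

\begin{corollary}
The reflexive space $X_1$ contains an isometric copy of $\N^k$ with
the Hamming distance for every $k$, but no coarse copy of $\ell_2$.
\end{corollary}

\begin{proof}
Use the map $(n_1,\dots,n_k)\mapsto\frac12\sum_ie_{\iota(i,n_i)}$,
where $\iota$ is an injection with values in $[2k,\infty)$, and apply
Theorem~\ref{T:main}(a).
\end{proof}

Asymptotic convexity and smoothness do not force an embedding either.
We refer to \cite{BL25} for these notions.

\begin{corollary}
The space $X_2$, which contains no coarse copy of $\ell_2$, is
asymptotically uniformly smooth of power type $2$. For every $q>2$ it
has an equivalent norm which is asymptotically uniformly convex of
power type $q$.
\end{corollary}

\begin{proof}
The first assertion follows from the upper estimate in
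\eqref{E:blocks}. Suppose that a sum of successive vectors has norm at
most $1$. Since $r_j\ge2^{2^j}$, unconditionality and \eqref{E:blocks}
show that the $k$th largest of their norms is
$O(\sqrt{\log(k+1)/k})$. This sequence is $q$-summable. Therefore
$\sup(\sum_i\nm{E_ix}_{X_2}^q)^{1/q}$, taken over all finite families
of successive intervals, is an equivalent norm. It satisfies a lower
$\ell_q$-estimate on successive vectors with constant $1$, which gives
the second assertion.
\end{proof}

\section{Related open problems}

Theorem~\ref{T:main} allows $\varphi$ to grow arbitrarily slowly, but
our argument does not reach bounded $\varphi$.

\begin{problem}
Does $\ell_2$ embed coarsely into every asymptotic-$\ell_2$ space?
Does it embed coarsely into every infinite-dimensional space all of
whose spreading models are isomorphic to $\ell_2$?
\end{problem}

The proof uses the reflexivity of $T^*$ to ensure that the tails of
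the limit profile $b$ tend to zero. This step is not available when
profiles are measured in the supremum norm.

\begin{problem}
Does $\ell_2$ embed coarsely into Schlumprecht's space \cite{Sch91}?
\end{problem}

Finally, by Theorem~\ref{T:main} and \cite{Ost09}, no
infinite-dimensional subspace of $X_p$ has finite cotype. So our
examples do not decide whether finite cotype alone forces a coarse
copy of $\ell_2$.

\end{document}
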